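\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\newtheoremstyle{mythm}{3pt}{3pt}{}{16pt}{\bfseries}{:}{.5em}{}
\theoremstyle{mythm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{construction}{Construction}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rank}{Rank}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On Optimal Locally Repairable Codes of Order-Optimal Length:
Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The main result of Cai and Schwartz on codes with information
  locality is revisited. It consists of a construction of optimal
  codes of super-linear length, and an upper bound showing that this
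  length can be order-optimal. Both parts are proved here in full by
  short, self-contained arguments. The recoverable erasure patterns of
  the construction, and hence its minimum distance, are obtained by
  comparing the zeros and poles of one rational function. The family
  of bounds on the length is replaced by one stronger inequality,
  which follows from the pigeonhole principle applied to codewords of
  minimum weight.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{} distributed storage system must rebuild lost
symbols often, and should read few other symbols when it does so.
Locally repairable codes \cite{HCL,GHSY} are designed for this
purpose. In a code with information $(r,\delta)$-locality \cite{PKLK},
every information symbol belongs to a set of at most $r+\delta-1$
symbols that can correct $\delta-1$ erasures on its own. Such codes
obey a Singleton-type bound, and those attaining it are called
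optimal.

The question of how long an optimal code over $\F_q$ can be was
studied for all-symbol locality in \cite{GXY} when $\delta=2$, and in
\cite{CMST} for general $\delta$. Cai and Schwartz \cite{CS} treated
information locality. Their main result has two parts. First, they
give a polynomial construction and a criterion for its recoverable
erasure patterns, and deduce that packings yield optimal codes
\cite[Theorems~1 and~2]{CS}. Second, they bound the length of every
optimal code whose dimension is divisible by $r$
\cite[Theorem~3]{CS}. For minimum distance $2\delta<d\le3\delta$, the
two parts match at length $\Theta(q^\delta)$.

In \cite{CS}, the first part is proved by decoding. A common factor is
removed from the encoding polynomial, and the quotient is interpolated
from three kinds of evaluation points. Another route, through
Vandermonde parity-check matrices, was taken by Xing and Yuan
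\cite{XY} for $\delta=2$. Kong, Wang, and Ge \cite{KWG} extended it to
general $\delta$ and to information locality. On that route, block row
and column operations show that a light codeword must cancel at
repeated evaluation points. The second part is proved in \cite{CS} by
establishing a structure theorem for the repair sets, transforming a
parity-check matrix to obtain auxiliary codes, and applying the Hamming
bound in two cases. For all-symbol locality and small distances,
sharper bounds were later found using finite geometry
\cite{CFXHF,CFCXFC,FCXF}.

In this paper we reprove both parts, with no additional hypotheses,
from two observations.
\begin{itemize}
\item In the construction, the nonzero symbols of each repair set mark
  the poles of a rational function. The vanishing global parities mark
  zeros of the sum of these functions. If one pole is not shared, the
  sum is nonzero, and counting its zeros gives the erasure criterion.
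\item In an optimal code of dimension $k$ with $r\mid k$ and
  $d>2\delta$, many minimum-weight codewords must be pairwise
  non-proportional on the same $\delta+1$ coordinates. This gives
  $\frac{k}{r}\binom{r+\delta-1}{\delta}\le(q-1)^\delta$, which
  implies every case of \cite[Theorem~3]{CS}.
\end{itemize}
No decoding procedure, matrix reduction, auxiliary code, or Hamming
bound is needed.

The tools have earlier sources. Counting the zeros of a rational
function against its poles is Goppa's argument \cite{G70}, and a
version of it is used for a different construction in
\cite[Section~V]{CS}. Our Lemma~\ref{lem_pole} is the counterpart of
the cancellation step in \cite{XY,KWG}. The greedy choice of repair
sets goes back to \cite{GHSY,PKLK}, and their disjointness when
$r\mid k$ is known (see also \cite{SDYL,CS}); we include a
one-paragraph proof. Our pigeonhole step is a relative of the counts
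of projective points made from parity-check matrices in
\cite{CFXHF,FCXF}.

Section~\ref{sec_pre} fixes notation. Section~\ref{sec_LRC} proves the
main result. Section~\ref{sec_GSD} derives its application to
generalized sector-disk codes, and Section~\ref{sec_con} contains
closing remarks.

\section{Preliminaries}\label{sec_pre}

We use the following conventions:
\begin{itemize}
\item $[n]=\{1,\dots,n\}$, the field of size $q$ is $\F_q$, and $r$
  and $\delta$ are positive integers;
\item an $[n,k,d]_q$ code is a subspace of $\F_q^n$ of dimension
  $k\ge1$ and minimum Hamming distance $d$;
\item for $X\subseteq[n]$, $\rank(X)$ is the rank of the columns
  indexed by $X$ in a generator matrix. Thus, some nonzero codeword
  vanishes on $X$ if and only if $\rank(X)<k$;
\item an erasure pattern is recoverable if the other symbols determine
  the codeword, that is, if it contains the support of no nonzero
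  codeword.
\end{itemize}

\subsection{Locally Repairable Codes}

\begin{definition}[\cite{PKLK}]
A set $R\subseteq[n]$ is a \emph{repair set} if $|R|\le r+\delta-1$
and every codeword either vanishes on $R$ or has at least $\delta$
nonzero entries there. A code has \emph{$(r,\delta)_i$-locality} if it
has $k$ coordinates of total rank $k$, called information symbols,
each of which lies in a repair set.
\end{definition}

Any $\delta-1$ symbols of a repair set $R$ are linear functions of its
other symbols. In particular, $\rank(R)\le r$. Throughout, we define
$\ell$ and $h$ by
\[
\ell=\lceil k/r\rceil,\qquad n=k+\ell(\delta-1)+h.
\]
In this notation, the Singleton-type bound of \cite{PKLK} states that a
code with $(r,\delta)_i$-locality has $d\le h+\delta$. The code is
\emph{optimal} if $d=h+\delta$.

\subsection{Packings}

A $\tau$-$(u,w,1)$-\emph{packing} is a family of $w$-subsets (blocks)
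of a $u$-set, no two of which share $\tau$ points. The standard greedy
estimate supplies all the packings we need.

\begin{lemma}\label{lem_packing}
For $1\le\tau\le w\le u$, there is a $\tau$-$(u,w,1)$-packing with at
least $\binom{u}{\tau}/\binom{w}{\tau}^2$ blocks.
\end{lemma}
\begin{IEEEproof}
In a maximal packing, each of the $\binom{u}{w}$ subsets of size $w$
shares at least $\tau$ points with some block. One block accounts for
at most
$\binom{w}{\tau}\binom{u-\tau}{w-\tau}
=\binom{u}{w}\binom{w}{\tau}^2/\binom{u}{\tau}$ of them.
\end{IEEEproof}

\section{Locally Repairable Codes via Rational Functions}\label{sec_LRC}

Write $k=(\ell-1)r+v$ with $0<v\le r$, and let $h\ge0$. We describe the
code of Cai and Schwartz using polynomials as messages. The number of
groups, $\ell$ here, is $\ell+1$ in their description.

\begin{construction}[{\cite[Construction~1]{CS}}]\label{cons}
Fix an $h$-subset $S\subseteq\F_q$ and sets
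$A_1,\dots,A_\ell\subseteq\F_q\setminus S$, not necessarily disjoint,
with $|A_i|=r+\delta-1$ for $i<\ell$ and $|A_\ell|=v+\delta-1$. Put
$g_i(x)=\prod_{\theta\in A_i}(x-\theta)$ and
$\Delta=g_1g_2\cdots g_\ell$. Given $f_1,\dots,f_\ell\in\F_q[x]$ with
$\deg f_i\le|A_i|-\delta$, let
\[
F(x)=\sum_{i=1}^{\ell}\frac{f_i(x)}{g_i(x)}.
\]
The corresponding codeword of $\cC$ consists of the $\ell$ groups
$(f_i(\theta))_{\theta\in A_i}$ and the $h$ global parities
$(\Delta(s)F(s))_{s\in S}$.
\end{construction}

We record the support of a codeword by the sets
\[
Z_0=\{s\in S:F(s)\ne0\},\qquad
Z_i=\{\theta\in A_i:f_i(\theta)\ne0\}\quad\text{for }i\in[\ell],
\]
where we have used that $\Delta$ has no root in $S$. The degree
restriction gives
\begin{equation}\label{eq_local}
|Z_i|\ge\delta\quad\text{whenever }f_i\ne0.
\end{equation}
Hence each group is a repair set, and the groups determine
$f_1,\dots,f_\ell$. It follows that $\cC$ has length $n$, dimension
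$\sum_i(|A_i|-\delta+1)=k$, and $(r,\delta)_i$-locality. All the
remaining algebra is in the next lemma.

\begin{lemma}\label{lem_pole}
For a codeword of $\cC$, let $Z=Z_1\cup\dots\cup Z_\ell$. If some point
lies in exactly one of $Z_1,\dots,Z_\ell$, then
\[
|Z|+|Z_0|\ge h+\delta.
\]
\end{lemma}
\begin{IEEEproof}
The roots of $g_i$ are simple, so $f_i/g_i$ has a simple pole at each
point of $Z_i$ and no other poles. At the given point exactly one
summand of $F$ has a pole, so $F\ne0$. Therefore
$F(x)\prod_{\theta\in Z}(x-\theta)$ is a nonzero polynomial. Its degree
is at most $|Z|-\delta$, because $\deg f_i\le\deg g_i-\delta$ for all
$i$. It vanishes on $S\setminus Z_0$, and so $h-|Z_0|\le|Z|-\delta$.
\end{IEEEproof}

Like a support, an erasure pattern is written as
$(E_0,E_1,\dots,E_\ell)$, with $E_0\subseteq S$ and $E_i\subseteq A_i$
for $i\in[\ell]$.

\begin{theorem}\label{thm_pattern}
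Let $(E_0,\dots,E_\ell)$ be an erasure pattern for the code of
Construction~\ref{cons}, and let
$W=\{i\in[\ell]:|E_i|\ge\delta\}$. The pattern is recoverable if
\begin{equation}\label{eq_size}
\Bigl|\bigcup_{i\in W}E_i\Bigr|+|E_0|\le h+\delta-1
\end{equation}
and
\begin{equation}\label{eq_overlap}
\Bigl|E_i\cap\bigcup_{j\in W,\ j<i}E_j\Bigr|\le\delta-1
\quad\text{for all }i\in W.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1]{CS}, which assumes \eqref{eq_size} and,
in place of \eqref{eq_overlap}, the stronger condition
$|A_i\cap\bigcup_{j\in W\setminus\{i\}}A_j|\le\delta-1$ for all
$i\in W$.
\end{remark}

\begin{IEEEproof}[Proof of Theorem~\ref{thm_pattern}]
Suppose a nonzero codeword has $Z_j\subseteq E_j$ for
$0\le j\le\ell$. By \eqref{eq_local}, every $j$ with $f_j\ne0$ belongs
to $W$. Let $i$ be the largest such index. Since $|Z_i|\ge\delta$,
condition \eqref{eq_overlap} leaves a point of $Z_i$ that lies in no
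other $Z_j$. Now Lemma~\ref{lem_pole} contradicts \eqref{eq_size}.
\end{IEEEproof}

\begin{corollary}[{\cite[Corollary~1]{CS}}]\label{cor_distance}
Let $\mu$ be a positive integer. Suppose that
$|A_i\cap\bigcup_{j\in J\setminus\{i\}}A_j|\le\delta-1$ whenever
$i\in J\subseteq[\ell]$ and $|J|\le\mu$. Then
$d\ge\min\{(\mu+1)\delta,h+\delta\}$. In particular, $\cC$ is optimal
if $h\le\mu\delta$.
\end{corollary}
\begin{IEEEproof}
A pattern with fewer than $h+\delta$ erasures satisfies
\eqref{eq_size}. One with fewer than $(\mu+1)\delta$ erasures has
$|W|\le\mu$, and so satisfies \eqref{eq_overlap}.
\end{IEEEproof}

\subsection{Optimal Codes from Packings}

\begin{theorem}[{\cite[Theorem~2]{CS}}]\label{thm_optimal}
Let $a$ be a positive integer with $|A_i\cap A_j|\le a$ for all
$i\ne j$. Then the code of Construction~\ref{cons} has
$d\ge\min\{(\lceil\delta/a\rceil+1)\delta,\,h+\delta\}$, and it is
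optimal if $h\le\lceil\delta/a\rceil\delta$.
\end{theorem}
\begin{IEEEproof}
Corollary~\ref{cor_distance} applies with $\mu=\lceil\delta/a\rceil$,
since $(\mu-1)a<\delta$.
\end{IEEEproof}

Thus, if $h\le\lceil\delta/a\rceil\delta$, any
$(a+1)$-$(q-h,r+\delta-1,1)$-packing with $\ell$ blocks gives an
optimal code of length $\ell(r+\delta-1)+h+v-r$ for each $v\in[r]$. We
take the blocks as $A_1,\dots,A_\ell$ and delete $r-v$ points from the
last one.

\begin{remark}
Lemma~\ref{lem_pole} also handles the sparsity condition of \cite{KWG}.
Let $v=r$, and assume that
$|\bigcup_{i\in J}A_i|\ge(r+\frac{\delta}{2}-1)|J|+\frac{\delta}{2}$
whenever $2\le|J|\le(h+\delta-1)/\delta$. Suppose a nonzero codeword
has weight below $h+\delta$, and put $J=\{i:f_i\ne0\}$. Every point of
$Z$ lies in at least two of the $Z_i$. So $|J|$ is in the stated range,
and
\[
\Bigl|\bigcup_{i\in J}A_i\Bigr|
\le\sum_{i\in J}\Bigl(|A_i|-\frac{|Z_i|}{2}\Bigr)
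\le\Bigl(r+\frac{\delta}{2}-1\Bigr)|J|,
\]
a contradiction. Hence $\cC$ is optimal under this condition as well.
\end{remark}

\subsection{A Bound on the Length, and Order-Optimality}

We now turn from Construction~\ref{cons} to arbitrary optimal codes.

\begin{theorem}\label{thm_bound}
Let $\delta\ge2$. If there is an optimal $[n,k,d]_q$ code with
$(r,\delta)_i$-locality, $k=\ell r$, and $h>\delta$, then
\[
\ell\binom{r+\delta-1}{\delta}\le(q-1)^\delta.
\]
In particular, $k\le(q-1)^\delta$.
\end{theorem}
\begin{IEEEproof}
\emph{Step 1: There are $\ell$ disjoint repair sets of size
$r+\delta-1$.} We choose repair sets $R_1,\dots,R_\ell$ in turn, writing
$U_j=R_1\cup\dots\cup R_j$ and $U_0=\varnothing$. As
$\rank(U_{j-1})\le(j-1)r<k$, some nonzero codeword vanishes on
$U_{j-1}$. It is nonzero at an information symbol; let $R_j$ be a repair
set containing that symbol. Then $R_j$ has at least $\delta$
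coordinates outside $U_{j-1}$, and any $\delta-1$ of them are linear
functions of the rest of $R_j$. So $|U_j|-\rank(U_j)$ grows by at least
$\delta-1$ at each step, and
\[
\rank(X)\le|X|-\ell(\delta-1)\quad\text{whenever }
U_\ell\subseteq X\subseteq[n].
\]
If $|U_\ell|<n-h$, we may take $|X|=n-h-1$. Then $\rank(X)\le k-1$,
which gives a nonzero codeword of weight at most $h+1<d$. Therefore
$|U_\ell|\ge n-h=\ell(r+\delta-1)$, and the $R_j$ are disjoint and of
full size.

\emph{Step 2: Pigeonhole.} Let $H=[n]\setminus U_\ell$, so that
$|H|=h$. Let $D$ be any $\delta$-subset of one of the $R_j$. The set
$U_\ell\setminus D$ consists of $\ell-1$ repair sets and $r-1$ further
coordinates, so its rank is less than $k$. Hence a nonzero codeword
$c_D$ is supported inside $D\cup H$. Since $|D\cup H|=d$, its support
is exactly $D\cup H$.

Fix $\delta+1$ coordinates in $H$, and scale every $c_D$ to equal $1$
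at the first of them. Its entries at the other $\delta$ are nonzero, so
they can be chosen in at most $(q-1)^\delta$ ways. If $c_D$ and
$c_{D'}$ agreed there for $D\ne D'$, then $c_D-c_{D'}$ would be a
nonzero codeword of weight at most $2\delta+h-(\delta+1)=d-1$. Thus the
number of sets $D$, which is $\ell\binom{r+\delta-1}{\delta}$, is at
most $(q-1)^\delta$. The last claim follows from
$\binom{r+\delta-1}{\delta}\ge r$.
\end{IEEEproof}

\begin{remark}
Equality is attained for all $q$ and $\delta$ when $r=1$ and
$h=\delta+1$. List $(\F_q\setminus\{0\})^\delta$ as $p_1,\dots,p_k$.
Encode $(x_1,\dots,x_k)$ by writing each $x_i$ a total of $\delta$
times and appending $\sum_i x_i(1,p_i)$. Messages of weight one, two,
and at least three all give codewords of weight at least $2\delta+1$.
\end{remark}

To recover the bound in the form stated by Cai and Schwartz, only a
numerical comparison remains.

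\begin{corollary}[{\cite[Theorem~3]{CS}}]\label{cor_bound}
Let $\delta\ge2$, and suppose there is an optimal $[n,k,d]_q$ code with
$(r,\delta)_i$-locality and $k=\ell r$. Let $0\le a\le h$ be an integer
with $T=\lfloor(d-a-1)/\delta\rfloor\ge2$. Then
\[
n\le
\begin{cases}
\frac{r+\delta-1}{r}\left(\frac{T-1}{2(q-1)}q^{\frac{2(h-a-1)}{T-1}}+a+1\right)
 -\frac{h(\delta-1)}{r}, & T\text{ odd},\\[4pt]
\frac{r+\delta-1}{r}\left(\frac{T}{2(q-1)}q^{\frac{2(h-a)}{T}}+a\right)
 -\frac{h(\delta-1)}{r}, & T\text{ even}.
\end{cases}
\]
\end{corollary}
\begin{IEEEproof}
Write $T=2t+\epsilon$ with $\epsilon\in\{0,1\}$, and put
$z=(h-a-\epsilon)/t$. Since $n=\frac{r+\delta-1}{r}k+h$, both cases say
that
\[
k\le t\Bigl(\frac{q^z}{q-1}-z\Bigr).
\]
From $T\delta\le h+\delta-a-1$ we get
$h-a-\epsilon\ge(2t-1)\delta+1\ge t(\delta+1)$. Thus $z\ge\delta+1$ and
$h>\delta$. Bernoulli's inequality and Theorem~\ref{thm_bound} give
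\[
\frac{q^z}{q-1}=(q-1)^{z-1}\Bigl(1+\frac1{q-1}\Bigr)^{z}
\ge(q-1)^{z-1}+z(q-1)^{z-2}\ge(q-1)^\delta+z\ge k+z.
\]
As $t\ge1$, the claim follows.
\end{IEEEproof}

The two parts combine to give the order-optimality of
\cite[Corollary~4]{CS}, with explicit constants.

\begin{corollary}\label{cor_order}
Let $2\le\delta<h\le2\delta$, let $q\ge h+r+\delta-1$ be a prime power,
and put $B=\binom{r+\delta-1}{\delta}$. Let $L$ be the largest $\ell$
for which an optimal $[\ell(r+\delta-1)+h,\ell r,h+\delta]_q$ code with
$(r,\delta)_i$-locality exists. Then
\[
\frac{1}{B^2}\binom{q-h}{\delta}\le L\le\frac{(q-1)^\delta}{B},
\]
and the lower bound is achieved by a code from
Construction~\ref{cons}. For fixed $r$, $\delta$, and $h$, this code
therefore has order-optimal length $\Theta(q^\delta)$.
\end{corollary}
\begin{IEEEproof}
The upper bound is Theorem~\ref{thm_bound}. For the lower bound, take a
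$\delta$-$(q-h,r+\delta-1,1)$-packing from Lemma~\ref{lem_packing}, and
apply Theorem~\ref{thm_optimal} with $v=r$ and $a=\delta-1$, for which
$\lceil\delta/a\rceil=2$.
\end{IEEEproof}

\section{Generalized Sector-Disk Codes}\label{sec_GSD}

Cai and Schwartz turn Construction~\ref{cons} into an array code by
placing on one disk all the symbols $f_i(\theta)$ that share the
evaluation point $\theta$. We call this set of symbols the
\emph{column} of $\theta$. The global parities are stored separately.
However tall a column is, its loss costs only one point in
\eqref{eq_size}. The following statement collects the counting
arguments of \cite[Theorem~4]{CS}.

\begin{theorem}\label{thm_GSD}
In Construction~\ref{cons}, let $|A_i\cap A_j|\le1$ for all $i\ne j$.
The erasure of $y$ columns and any $\gamma$ further symbols is
recoverable if $y+\gamma\le h+\delta-1$ and, in addition,
\[
y+\gamma<\binom{\delta+1}{2}
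\qquad\text{or}\qquad
\gamma+\binom{y}{2}<\delta^2-1.
\]
\end{theorem}
\begin{IEEEproof}
The left side of \eqref{eq_size} is at most $y+\gamma$, and
\eqref{eq_overlap} holds if $|W|\le\delta$. So it suffices to rule out a
set $J\subseteq W$ of size $\delta+1$. The sets $E_i$, $i\in J$, have
size at least $\delta$ and meet pairwise in at most one point. Hence
$y+\gamma\ge\delta+(\delta-1)+\dots+1=\binom{\delta+1}{2}$. Next, let
$y_i$ be the number of erased columns whose point lies in $A_i$. Two
points lie together in at most one $A_i$, so
$\sum_{i\in J}\binom{y_i}{2}\le\binom{y}{2}$. Using
$y_i\le1+\binom{y_i}{2}$, we obtain
\[
\delta(\delta+1)\le\sum_{i\in J}|E_i|\le\gamma+\sum_{i\in J}y_i
\le\gamma+\delta+1+\binom{y}{2}.
\]
Both alternatives therefore fail, a contradiction.
\end{IEEEproof}

\begin{remark}
Let $h\le\delta^2$, as in \cite[Theorem~4]{CS}. Any $h+\delta-1$
erasures are recoverable by Theorem~\ref{thm_optimal}. The choice
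$\gamma=h-2-\binom{y}{2}$ in Theorem~\ref{thm_GSD} gives item (II) of
that result, and for $y=1,2$ it gives item (I). The choice
$\gamma=\min\{\binom{\delta+1}{2},h+\delta\}-y-1$ gives item (III).
\end{remark}

\section{Conclusion}\label{sec_con}

We derived the erasure criterion and the optimality of the codes of Cai
and Schwartz from one count of zeros and poles, and their bound on the
length from one count of minimum-weight codewords. The erasure
criterion and the bound both became stronger in the process. As in
\cite{CS}, the bound, and hence the order-optimality, concerns
dimensions divisible by $r$. The separate Goppa-type construction of
\cite[Section~V]{CS} was not considered. Since the bound of
Theorem~\ref{thm_bound} does not depend on $h$, it is natural to ask
how far its exponent can be lowered when $d>3\delta$.

\end{document}
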